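\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\mcal}{\mathcal}
\newcommand{\mbb}{\mathbb}
\newcommand{\uv}{\text{UV}}
\newcommand{\ir}{\text{IR}}
\newcommand{\wi}{\text{wi}}
\newcommand{\ad}{\text{ad}}
\newcommand{\wf}[1]{\widehat{\mathfrak{#1}}}
\numberwithin{equation}{section}

\begin{document}
\title{Transmitted and reflected symmetries in RG flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kikuchi conjectured that Verlinde lines surviving a simple renormalization group flow between rational conformal field theories obey the half-integral condition $h^\uv+h^\ir\in\frac12\mbb Z$. We disprove the conjecture and prove a constraint which replaces it. In perturbative flows between cosets, the sum takes every rational value mod 1. For a $\mbb Z_N$ line, every pair $(h^\uv,h^\ir)$ mod 1 allowed by its 't Hooft anomaly occurs in a simple flow. In general, some lines keep their braiding and some reverse it. We prove that in any flow between unitary diagonal theories the two classes generate a subcategory of integer index. They fix the infrared conformal dimensions of all surviving lines, up to fractions controlled by the lines with integer squared quantum dimension. The surviving category need not be modular, and no interface is assumed. For Wess-Zumino-Witten models, the half-integral selection rules hold in types $A_1,B_r,C_r,D_{2R},E_7$ and lose their basis in the other types.
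\end{abstract}

\tableofcontents

\section{Introduction and summary}
A renormalization group (RG) flow is usually too hard to follow, so one looks for quantities which can be compared at its two ends. In two dimensions, topological lines commuting with the relevant operator supply such quantities \cite{FQ05,G12,CLSWY}. They form a fusion category whose fusion rules and $F$-symbols are the same in the ultraviolet (UV) and the infrared (IR). This matching now organizes large families of flows \cite{TN24,GM26,AP26,BFM26}.

In this paper, both ends of the flow are unitary diagonal rational conformal field theories (RCFTs). Their Verlinde lines form modular tensor categories (MTCs). As in \cite{KKARG,KKWZW}, the flow identifies a fusion category $\mcal S$ of surviving Verlinde lines, not necessarily maximal, with a full subcategory of the IR Verlinde lines. Thus $\mcal S$ carries two braidings $c^\uv,c^\ir$. A simple object $j\in\mcal S$ has one quantum dimension $d_j$ but two conformal dimensions $h_j^\uv,h_j^\ir$, and hence two topological twists $\theta_j=e^{2\pi ih_j}$. How are they related?

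Kikuchi \cite{KKWZW} introduced the half-integral condition
\begin{equation}
    h_j^\uv+h_j^\ir\in\frac12\mbb Z.\label{half}
\end{equation}
He proved that, when the half-integers define a $\mbb Z_2$ grading, it implies the double braiding relation
\begin{equation}
    c^\ir_{j,i}c^\ir_{i,j}=\left(c^\uv_{j,i}c^\uv_{i,j}\right)^*.\label{dbr}
\end{equation}
A sequence of flows was known to violate (\ref{half}) \cite{NK22}. He therefore called a flow simple if it does not split into such a sequence, and conjectured (\ref{half}) for all simple flows. The conjecture excludes several flows between Wess-Zumino-Witten (WZW) models which anomalies allow. It was later presented as a theorem for flows with an RG interface \cite{KKWitt}, and refined to $h^\uv_j+h^\ir_j\in\mbb Z$ when $\mcal S$ has no $\mbb Z_2$ grading \cite{KKref}. (See also \cite{FF26}.)

These general claims are false. Consider the perturbative flow between the $W_3$ minimal models at levels $k$ and $k-1$. It preserves a $\mbb Z_3$ Verlinde line $\eta$, and we will find
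\begin{equation}
    h_\eta^\uv=\frac{k(k+1)}3,\quad h_\eta^\ir=\frac{k(k-1)}3\quad(\text{mod }1).\label{W3}
\end{equation}
The sum is $\frac23$ mod 1 unless $k\in3\mbb Z$. The relation (\ref{dbr}) fails too, because it implies (\ref{half}).\footnote{The double braiding has eigenvalue $\theta_x/\theta_i\theta_j$ in the channel $x\subset i\otimes j$. Hence (\ref{dbr}) says that $\rho:=\theta^\uv\theta^\ir$ obeys $\rho_x=\rho_i\rho_j$. Taking $i=j^*$ and $x=1$ gives $\rho_j^2=1$.}

The failure is as large as anomalies permit. The conformal dimension of a Verlinde line of order $N$ lies in $H_N$, where $H_N:=\frac1N\mbb Z/\mbb Z$ for odd $N$ and $H_N:=\frac1{2N}\mbb Z/\mbb Z$ for even $N$. With the known perturbative coset flows (\ref{flow}) as the only dynamical input, we show the following.\newline

\textbf{Theorem 1.}
\textit{Let $u,v\in H_N$. There is a simple RG flow with a surviving $\mbb Z_N$ Verlinde line obeying $(h^\uv,h^\ir)=(u,v)$ mod $1$ if and only if the anomaly matching condition
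\begin{equation}
    N(u-v)\in\mbb Z\label{anomaly}
\end{equation}
holds. Thus, for $N\ge2$, the conjecture is true for all lines of order $N$ if and only if $N=2$. In simple flows, $h^\uv+h^\ir$ takes every value in $\mbb Q/\mbb Z$. The conjecture also fails for non-invertible lines: a Fibonacci line can have $h^\uv=h^\ir=\frac25$ mod $1$.}\newline

What is the correct constraint, then? We call $j\in\mcal S$
\begin{equation}
\begin{array}{ll}
    \textit{transmitted}&\text{if }c^\ir_{j,x}=c^\uv_{j,x}\text{ for all }x\in\mcal S,\\[2pt]
    \textit{reflected}&\text{if }c^\ir_{j,x}=(c^\uv_{x,j})^{-1}\text{ for all }x\in\mcal S.
\end{array}\label{tr}
\end{equation}
By the hexagon axiom, they form fusion subcategories $\mcal S_t,\mcal S_r$. Since $\theta_j=\text{tr}(c_{j,j})/d_j$, transmitted objects have $h^\ir=h^\uv$ and reflected objects have $h^\ir=-h^\uv$ mod 1. The definition allows both subcategories to be trivial. Our main result is that together they miss only a group-like part of $\mcal S$.

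To measure that part, let $\mcal S_\wi$ be the (weakly integral) subcategory of objects with $d_j^2\in\mbb Z$, and set
\begin{equation}
    w:=\dim\mcal S_\wi,\qquad\dim\mcal C:=\sum_{j\in\mcal C}d_j^2.
\end{equation}
We write $\mbb Z[1/w]$ for the rational numbers whose denominators divide a power of $w$. We write $\mcal S_\ad$ for the subcategory generated by all $j\otimes j^*$, and $o_j$ for the order of the degree of $j$ in the universal grading. (The Appendix \ref{review} reviews these notions.)\newline

\textbf{Theorem 2.}
\textit{In any RG flow between unitary diagonal RCFTs, simple or not, the following hold.
\begin{itemize}
    \item[(a)] The subcategory $\mcal S_t\vee\mcal S_r$ generated by transmitted and reflected objects has integer index
    \begin{equation}
        n:=\frac{\dim\mcal S}{\dim(\mcal S_t\vee\mcal S_r)},\qquad n\,|\,w.\label{index}
    \end{equation}
    Each of its simple objects $j$ lies in a product $t\otimes r$ of simple objects $t\in\mcal S_t,r\in\mcal S_r$, and $h^\ir_j=h^\uv_t-h^\uv_r$ mod $1$.
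    \item[(b)] The UV braiding and the pair $(\mcal S_t,\mcal S_r)$ fix $h_j^\ir$ modulo $\mbb Z[1/w]$ for all $j\in\mcal S$. Moreover,
    \begin{equation}
    \begin{split}
        \mcal S_t\subset\mcal S_\wi\ &\Rightarrow\ h_j^\uv+h_j^\ir\in\mbb Z[1/w]\quad\text{for all }j,\\
        \mcal S_r\subset\mcal S_\wi\ &\Rightarrow\ h_j^\uv-h_j^\ir\in\mbb Z[1/w]\quad\text{for all }j.
    \end{split}\label{sumrule}
    \end{equation}
    \item[(c)] If $\mcal S_\ad\subset\mcal S_r$, then $h_j^\uv+h_j^\ir\in\frac1{o_j}\mbb Z$ for all $j$. If $\mcal S_\ad\subset\mcal S_t$, then $h_j^\uv-h_j^\ir\in\frac1{o_j}\mbb Z$ for all $j$.
\end{itemize}}

The half-integral condition is what (c) gives when $\mcal S_\ad$ is reflected and the grading group is $\mbb Z_2$. This is the situation in the Virasoro minimal models which motivated the conjecture.

The closest earlier result is due to Nikshych \cite{N18}. He described braidings as subcategories of the Drinfeld center, and classified them for categories admitting a non-degenerate braiding and for a class of group-theoretical categories. For modular $\mcal S$, his factorization theorem already gives a splitting into two parts. Braidings on categories of type $\mathfrak{sl}_N$ are classified in \cite{FRM22,CGY26}. Surviving categories are often degenerate, however, and Theorem 2 holds for an arbitrary one. Our proof starts from Nikshych's description and uses his Goursat-type argument in one step. The coset flows and their topological lines are known \cite{G12,BSC15}; what we add is their consequence for braidings.\footnote{We have not been able to consult the recent preprint \cite{FN26} on invertible symmetries in $SU(N)$ models. It may overlap with our $\mbb Z_N$ examples.}

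Table \ref{result} summarizes the outcome for flows $\wf g_k\to\wf g_{k'}$ between WZW models. The third column is the proposal of \cite{KKWZW}. The fourth is what follows from (\ref{anomaly}). Mixed anomalies with the continuous symmetry \cite{TS18,YHO18} give separate constraints, and these remain valid.

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|c|c|c}
UV theory&Center&Half-integral condition&Condition (\ref{anomaly})\\\hline
$\wf{su}(r+1)_k$&$\mbb Z_{r+1}$&$k+k'\in(r+1)\mbb Z$&$r(k+k')\in2\mbb Z$\\
$\wf{so}(2r+1)_k$&$\mbb Z_2$&none&none\\
$\wf{sp}(2r)_k$&$\mbb Z_2$&$r(k+k')\in2\mbb Z$&the same\\
$\wf{so}(4R)_k$&$\mbb Z_2\times\mbb Z_2$&$R(k+k')\in2\mbb Z$&the same\\
$\wf{so}(4R+2)_k$&$\mbb Z_4$&$k+k'\in4\mbb Z$&$k+k'\in2\mbb Z$\\
$(\wf e_6)_k$&$\mbb Z_3$&$k+k'\in3\mbb Z$&none\\
$(\wf e_7)_k$&$\mbb Z_2$&$k+k'\in2\mbb Z$&the same
\end{tabular}
\end{center}
\caption{Constraints from the center symmetry}\label{result}
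\end{table}

\section{Massless RG flows}\label{massless}
In this section, we prove Theorem 1. We first follow the Verlinde lines along a family of simple flows, and then specialize the family.

\subsection{Diagonal cosets}
Consider the diagonal modular invariant of
\begin{equation}
    C(k,l):=\frac{\wf{su}(N)_k\times\wf{su}(N)_l}{\wf{su}(N)_{k+l}},\qquad\gcd(k,l,N)=1.
\end{equation}
We recall its standard data \cite{FMS}. Let $|\lambda|\in\mbb Z_N$ be the $N$-ality of a weight. The simple currents $J^a$ of $\wf{su}(N)_k$ have
\begin{equation}
    |J^a|=ka,\qquad h_{J^a}=\frac{ka(N-a)}{2N}\quad(0\le a<N).\label{hJ}
\end{equation}
Primaries of the coset are triples $(\lambda,\mu;\nu)$ with $|\lambda|+|\mu|=|\nu|$, identified under simultaneous fusion with $J$. The condition on the gcd ensures that the identification has no fixed points. The conformal dimensions are
\begin{equation}
    h_{(\lambda,\mu;\nu)}=h^{(k)}_\lambda+h^{(l)}_\mu-h^{(k+l)}_\nu\quad(\text{mod }1),\label{hcoset}
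\end{equation}
where superscripts denote levels. The Verlinde line $(\alpha,\beta;\gamma)$ acts on $(\lambda,\mu;\nu)$ by
\begin{equation}
    \chi_\alpha(\lambda)\chi_\beta(\mu)\chi_\gamma(\nu)^*,\qquad\chi_\alpha(\lambda):=\frac{S_{\alpha\lambda}}{S_{0\lambda}},\label{eigen}
\end{equation}
with each $S$-matrix taken at the appropriate level.

We deform the theory with $\phi:=(0,0;\text{adj})$. It has $h=1-\frac N{k+l+N}$, and is nearly marginal for $k\gg N,l$. We work in this regime throughout. For one sign of the coupling, the flow ends at a nearby fixed point:
\begin{equation}
    C(k,l)+\phi\to C(k-l,l),\qquad\bigoplus_\nu\,(\lambda,\mu;\nu)\to\bigoplus_\sigma\,(\sigma,\mu;\lambda).\label{flow}
\end{equation}
The second formula says which sectors of operators flow into each other. We take (\ref{flow}) from the literature. See \cite{CSS89,LF90,ABL90,R92} for the flows, \cite{G12,BSC15} for the RG interface and the sectors it connects, and \cite{S16,PP22} for perturbative computations of the operator mixing at $N=2$ and at $(N,l)=(3,1)$.

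The lines $(\alpha,\beta;0)$ with $|\alpha|+|\beta|=0$ braid trivially with $\phi$. Hence they survive, and we take them as $\mcal S$. By (\ref{eigen}), such a line acts on the UV sector in (\ref{flow}) by $\chi_\alpha(\lambda)\chi_\beta(\mu)$. The IR line $(0,\beta;\alpha^*)$ obeys the selection rule, and acts on the IR sector by the same number. A Verlinde line is determined by these numbers, so
\begin{equation}
    (\alpha,\beta;0)\to(0,\beta;\alpha^*).\label{linemap}
\end{equation}
The level $k$ factor has moved to the denominator, while the level $l$ factor stays in the numerator. From (\ref{hcoset}), we get
\begin{equation}
    h^\uv=h^{(l)}_\beta+h^{(k)}_\alpha,\qquad h^\ir=h^{(l)}_\beta-h^{(k)}_\alpha,\qquad h^\uv+h^\ir=2h^{(l)}_\beta\quad(\text{mod }1).\label{master}
\end{equation}
For the Virasoro minimal models, $(N,l)=(2,1)$ and $2h_\beta\in\{0,\frac12\}$. This accounts for (\ref{half}) in those flows.

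Let us check that the flows are simple. Local operators commuting with $\mcal S$ belong to its centralizer. The centralizer contains the modules $(0,0;\nu)$ with $|\nu|=0$, and the dimension formula (F2) of the Appendix shows it contains nothing else. The lowest conformal dimension in such a module is
\[ h=p-\frac{(\nu,\nu+2\rho)}{2(K+N)},\qquad K:=k+l, \]
where $\rho$ is the Weyl vector, and $p$ is the lowest grade at which $\nu$ appears in the product of the two vacuum modules. Grade one gives only $\phi$, and the coset vacuum module has no spin one current. For $p\ge2$, the weight $\nu$ is a sum of at most $p$ roots. Every root $\xi$ obeys $(\nu,\xi)\le K$ and $(\rho,\xi)\le N-1$. For $p=2$, we also have $(\nu,\nu)\le8$. Therefore
\[ h\ge2-\frac{2(N+1)}{K+N}\quad(p=2),\qquad h\ge\frac{p(K+2)}{2(K+N)}\quad(p\ge3). \]
Both bounds exceed one for $K>2N$. Thus $\phi$ is the only relevant or marginal deformation preserving $\mcal S$. The flow (\ref{flow}) runs from the origin to the nearest zero of the beta function of this single coupling, and meets no fixed point on the way. It is simple in the same sense as $M(m+1,m)\to M(m,m-1)$.

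\subsection{$W_3$ minimal models, i.e., $(N,l)=(3,1)$}
The invertible Verlinde lines of $C(k,1)$ form $\mbb Z_3$. It is generated by $\eta=(J,J^{-k};0)$. By (\ref{hJ}), both nontrivial lines have $h=\frac k3+\frac{k^2}3$ mod 1. Replacing $k$ with $k-1$ gives the IR value in (\ref{W3}), in agreement with (\ref{master}). Denoting conformal dimensions mod 1 by subscripts, we have
\begin{equation}
\begin{array}{cccc}
&k=0\text{ mod }3&k=1\text{ mod }3&k=2\text{ mod }3\\
C(k,1):&\eta_0&\eta_{\frac23}&\eta_0\\
&\downarrow&\downarrow&\downarrow\\
C(k-1,1):&\eta_0&\eta_0&\eta_{\frac23}
\end{array}.\label{W3table}
\end{equation}
The last two columns violate (\ref{half}).

This counterexample uses only the existence of the flow, and not the map (\ref{linemap}). An automorphism of the $W_3$ algebra sends the spin three current to plus or minus itself. A symmetry of order three therefore commutes with the IR chiral algebra, and is a Verlinde line. For $k=1$ mod 3, all invertible Verlinde lines in IR have integer $h$, so every possible identification violates (\ref{half}).

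It does not depend on the meaning of simplicity either. If the flow split into steps each obeying (\ref{half}), we would get $h^\ir_\eta=\pm h^\uv_\eta$ mod $\frac12$. This contradicts (\ref{W3table}). The set of statistics $\{\theta_j^{\pm2}\}$, proposed as an invariant in \cite{KKWZW}, also changes on this $\mbb Z_3$.

\subsection{A Fibonacci line, i.e., $(N,l)=(2,3)$}\label{fib}
Let $\beta$ be the spin one representation of $\wf{su}(2)_3$. The line $\tau:=(0,\beta;0)$ obeys $\tau\otimes\tau=1\oplus\tau$. By (\ref{master}),
\begin{equation}
    h^\uv_\tau=\frac25=h^\ir_\tau\quad(\text{mod }1).\label{hfib}
\end{equation}
Its double braiding is not real, and the flow leaves it unchanged.

The example shows where the argument of \cite{KKWitt} breaks down. A surviving line crosses the RG interface topologically. From this fact, the argument infers that the product of the UV and IR chiral twist fields has single-valued correlators, and hence integer or half-integer spin. However, every line crosses the trivial interface topologically, and there the product has spin $2h_j$. Gaiotto's interface \cite{G12} glues the two copies of $\wf{su}(N)_l$ by a permutation, just as the trivial interface does. This is the origin of $2h^{(l)}_\beta$ in (\ref{master}).

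\subsection{$\mbb Z_N$ lines}
We now finish the proof of Theorem 1. The twist is a quadratic form on $\mbb Z_N$, so a generator $\eta$ has $\theta_\eta^{2N}=1=\theta_\eta^{N^2}$. This is the statement $h_\eta\in H_N$.

We start from the necessity of (\ref{anomaly}). On invertible objects, the ratio $c^\ir_{i,j}/c^\uv_{i,j}$ is a number. Both braidings solve the hexagon equations with the same $F$-symbols, so the ratio is a bicharacter of $\mbb Z_N$. Its value at $(\eta,\eta)$ is $\theta_\eta^\ir/\theta_\eta^\uv$, which is therefore an $N$-th root of unity.

For sufficiency, consider the line
\begin{equation}
    \eta=(J,J^b;0),\qquad k+lb=0\quad(\text{mod }N).\label{eta}
\end{equation}
It has order $N$. Equations (\ref{hJ}) and (\ref{master}) give
\begin{equation}
    h_\eta^\uv-h_\eta^\ir=-\frac kN,\qquad h_\eta^\uv+h_\eta^\ir=-\frac{lb^2}N\quad(\text{mod }1).\label{etah}
\end{equation}
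Given $u,v$ obeying (\ref{anomaly}), take $l=1$, $b=-k$ mod $N$, and a large $k$ with $k=-N(u-v)$ mod $N$. This produces the required difference. Next, add a decoupled $\wf{su}(N)_m$ model and multiply $\eta$ by its simple current $J$. The added factor does not run, so the flow stays simple. Both conformal dimensions shift by $m(N-1)/2N$. The shift runs over all of $H_N$, because $N-1$ is coprime to $2N$ for even $N$, and $(N-1)/2$ is coprime to $N$ for odd $N$. Hence some $m$ realizes $(u,v)$.

The decoupled factor is unnecessary when $N$ is an odd prime and $u\neq\pm v$. In this case $x:=N(u-v)$ and $y:=N(u+v)$ are invertible mod $N$, and
\begin{equation}
    k=-x,\qquad l=-x^2/y,\qquad b=-y/x\quad(\text{mod }N)\label{prime}
\end{equation}
solve (\ref{eta}) and (\ref{etah}). Since $N$ is odd, the sum and the difference determine $(u,v)$.

For $N=2$, we have $2v\in\frac12\mbb Z$, so (\ref{anomaly}) is equivalent to (\ref{half}). For $N\ge3$, take $u=v$ to be $\frac1N$ ($N$ odd) or $\frac1{2N}$ ($N$ even). This pair obeys (\ref{anomaly}) and violates (\ref{half}). Finally, choose $l$ coprime to $N$, $b=1$, and $k=-l$ mod $N$. The sum in (\ref{etah}) is then $-l/N$, an arbitrary nonzero element of $\mbb Q/\mbb Z$, with no decoupled factor. Together with (\ref{hfib}), we have shown Theorem 1.

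\subsection{WZW models}
The centers in types $A_1,B_r,C_r,D_{2R},E_7$ consist of lines of order at most two. For these lines, (\ref{half}) is just anomaly matching, and holds whether or not the flow is simple. In the other types, a generator of the center has $h=\frac{kr}{2(r+1)}$ for $A_r$, $h=\frac{k(2R+1)}8$ for $D_{2R+1}$, and $h=\frac{2k}3$ for $E_6$. The value of $Nh$ mod 1 does not depend on the choice of generator, and (\ref{anomaly}) gives the remaining entries of Table \ref{result}.

In \cite{KKWZW}, the flows $\wf{su}(5)_2\to\wf{su}(5)_1$ and $\wf{su}(5)_3\to\wf{su}(5)_1$ were disfavored because they change the statistics of the $\mbb Z_5$ line. By (\ref{prime}), exactly the same changes occur in simple flows with $N=5$:
\begin{center}
\begin{tabular}{c|c|c|c}
Disfavored flow&$(h^\uv_\eta,h^\ir_\eta)$ mod 1&Simple flow with this pair&$\eta$\\\hline
$\wf{su}(5)_2\to\wf{su}(5)_1$&$(\frac45,\frac35)$&$C(k,2)+\phi$, $k=4$ mod 5&$(J,J^3;0)$\\[2pt]
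$\wf{su}(5)_3\to\wf{su}(5)_1$&$(\frac15,\frac35)$&$C(k,4)+\phi$, $k=2$ mod 5&$(J,J^2;0)$
\end{tabular}
\end{center}
This does not prove that the two WZW flows exist. It removes the objection to the proposals \cite{L15,HCL23} that they do.

\section{Transmitted and reflected objects}\label{general}
In this section, we prove Theorem 2. The argument applies to any unitary fusion category $\mcal S$ with two braidings. We use the standard facts (F1)--(F7) listed in the Appendix \ref{review}. A prime denotes the centralizer, and $[\mcal C:\mcal K]:=\dim\mcal C/\dim\mcal K$.

\subsection{Integer index}\label{sec:index}
Following \cite{N18}, we place both braidings in the Drinfeld center $\mcal Z:=\mcal Z(\mcal S)$. They define three copies of $\mcal S$:
\[ \mcal A=\{(j,c^\uv_{j,-})\},\qquad\mcal A'=\{(j,(c^\uv_{-,j})^{-1})\},\qquad\mcal B=\{(j,c^\ir_{j,-})\}. \]
Two half-braidings on a simple object are isomorphic only if they are equal. Thus the equivalence $\mcal B\simeq\mcal S$ sends $\mcal B\cap\mcal A$ to $\mcal S_t$ and $\mcal B\cap\mcal A'$ to $\mcal S_r$. We get
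\[ n=[\mcal B:\mcal B_0],\qquad\mcal B_0:=(\mcal B\cap\mcal A)\vee(\mcal B\cap\mcal A'). \]
An index is an algebraic integer by (F3), so it suffices to show that $n$ is rational. The difficulty comes from the symmetric category $\mcal E:=\mcal A\cap\mcal A'$ of transparent objects. When it is nontrivial, $\mcal A$ and $\mcal A'$ overlap, and they generate only the proper subcategory $\mcal E'=\mcal A\vee\mcal A'$ of $\mcal Z$. We remove $\mcal E$ in three steps.

\paragraph{Restricting to $\mcal E'$:} Set $\mcal B_1:=\mcal B\cap\mcal E'$, which contains $\mcal B_0$. By (F1) and (F2),
\[ [\mcal B:\mcal B_1]=[\mcal B\vee\mcal E':\mcal E']=[\mcal E:\mcal B'\cap\mcal E]. \]
This is rational because symmetric categories have integer dimensions. It remains to study $[\mcal B_1:\mcal B_0]$.

\paragraph{Adjoining $\mcal E$:} Set $\mcal L:=\mcal B_1\vee\mcal E$ and $\mcal L_0:=(\mcal L\cap\mcal A)\vee(\mcal L\cap\mcal A')$. We have $\mcal L\vee\mcal A=\mcal B_1\vee\mcal A$ and $\mcal B_1\cap\mcal A=\mcal B\cap\mcal A$. Hence (F1) gives
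\[ \frac{\dim(\mcal L\cap\mcal A)}{\dim\mcal L}=\frac{\dim(\mcal B\cap\mcal A)}{\dim\mcal B_1},\qquad\dim\mcal L=\frac{\dim\mcal B_1\dim\mcal E}{\dim(\mcal B\cap\mcal E)}. \]
The first formula also holds with $\mcal A'$ in place of $\mcal A$. Applying (F1) to $\mcal L_0$ and $\mcal B_0$, we find
\begin{equation}
\begin{split}
    [\mcal L:\mcal L_0]&=\frac{\dim\mcal L\dim\mcal E}{\dim(\mcal L\cap\mcal A)\dim(\mcal L\cap\mcal A')}\\
    &=\frac{\dim\mcal B_1\dim(\mcal B\cap\mcal E)}{\dim(\mcal B\cap\mcal A)\dim(\mcal B\cap\mcal A')}=[\mcal B_1:\mcal B_0].
\end{split}\label{LB}
\end{equation}

\paragraph{Condensing the bosons:} The categories $\mcal A,\mcal A',\mcal L,\mcal L_0$ all lie between $\mcal E$ and $\mcal E'$. We condense the bosons of $\mcal E$ as in (F5), and denote the results by bars. This preserves intersections, joins, and indices. The category $\overline{\mcal E}=\overline{\mcal A}\cap\overline{\mcal A'}$ has at most one nontrivial simple object, a transparent fermion $f$. For a simple object $a$, we have $\theta_{f\otimes a}=-\theta_a$. Hence $f\otimes a\not\cong a$, and $f$ does not appear in $a^*\otimes a$.

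Take simple objects $a\in\overline{\mcal A}$ and $b\in\overline{\mcal A'}$. A common summand of $a^*\otimes a$ and $b\otimes b^*$ lies in $\overline{\mcal E}$, so it is the identity. Therefore
\[ \text{End}(a\otimes b)\cong\text{Hom}(a^*\otimes a,b\otimes b^*)\cong\mbb C, \]
and $a\otimes b$ is simple. Since $\overline{\mcal A}$ and $\overline{\mcal A'}$ generate $\overline{\mcal E'}$, every simple $X\in\overline{\mcal L}$ has this form. Now
\[ X\otimes X^*\cong(a\otimes a^*)\otimes(b\otimes b^*) \]
contains both $a\otimes a^*$ and $b\otimes b^*$. They thus belong to $\overline{\mcal L}\cap\overline{\mcal A}$ and $\overline{\mcal L}\cap\overline{\mcal A'}$, respectively. It follows that $X\otimes X^*\in\overline{\mcal L_0}$ for all simple $X$, that is, $(\overline{\mcal L})_\ad\subset\overline{\mcal L_0}$. By (F4), the index (\ref{LB}) is an integer. Hence $n$ is rational, and so it is an integer.\newline

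To see that $n$ divides $w$, let $\mcal K\subset\mcal S$ be any fusion subcategory of integer index $m$. Fix a braiding, and let $e\in\mbb Z$ be the dimension of the subcategory of objects in $\mcal K$ which are transparent in $\mcal S$. By (F2), the centralizer of $\mcal K$ in $\mcal S$ has dimension $me$. By (F3), it lies in $\mcal S_\wi$, and
\begin{equation}
    me\,|\,w.\label{me}
\end{equation}
The choice $\mcal K=\mcal S_t\vee\mcal S_r$ gives (\ref{index}).

Finally, fusion is commutative, so every simple $j\in\mcal S_t\vee\mcal S_r$ lies in some $t\otimes r$. The definition (\ref{tr}) gives
\[ c^\ir_{r,t}c^\ir_{t,r}=(c^\uv_{t,r})^{-1}c^\uv_{t,r}=id. \]
Hence $\theta_j^\ir=\theta_t^\ir\theta_r^\ir=\theta^\uv_t/\theta_r^\uv$. We have shown (a).

\subsection{Conformal dimensions of the other objects}
Let $c^1,c^2$ be two braidings on $\mcal S$ with twists $\theta^1,\theta^2$. Suppose
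\begin{equation}
    c^1_{y,x}=c^2_{y,x}\quad\text{for all }y\in\mcal K,\ x\in\mcal S,\label{agree}
\end{equation}
where $\mcal K$ has integer index $m$. We will realize $\theta^2_j/\theta^1_j$ as a twist in an MTC of integer dimension.

Let $\mcal V\subset\mcal Z$ be generated by $(y,c^1_{y,-})$ and $(y,(c^1_{-,y})^{-1})$ with $y\in\mcal K$. Define $e$ as above with respect to $c^1$, and put $\mcal W:=\mcal V'$. By (F1) and (F2),
\[ \dim\mcal V=\frac{(\dim\mcal K)^2}e,\qquad\dim\mcal W=\frac{(\dim\mcal S)^2}{\dim\mcal V}=m^2e. \]
By (\ref{me}), $\dim\mcal W$ divides $w^2$.

For a simple $j\in\mcal S$, consider the objects $X_i:=(j,(c^i_{-,j})^{-1})\in\mcal Z$ with $i=1,2$. Their twists are $1/\theta^i_j$. By (\ref{agree}), their half-braidings agree on $\mcal K$. The underlying object of any $V\in\mcal V$ lies in $\mcal K$, so the Hopf links agree, $s_{X_1V}=s_{X_2V}$. The Verlinde formula then gives
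\[ \sum_YN_{X_1X_2^*}^Y\sum_{V\in\mcal V}d_Vs_{YV}=\sum_{V\in\mcal V}s_{X_1V}s_{X_2V}^*=\sum_{V\in\mcal V}|s_{X_1V}|^2>0. \]
By (F2), the inner sum on the left vanishes unless $Y\in\mcal W$. Therefore
\[ X_1\otimes X_2^*=U\oplus U^\perp,\qquad0\neq U\in\mcal W, \]
where $U^\perp$ has no summand in $\mcal W$.

Now use the braiding of $\mcal Z$ on $X_1$ and its reverse on $X_2^*$. This makes $X_1\otimes X_2^*$ an object of $\mcal Z(\mcal Z)$. The two factors centralize each other by (F6), so its twist is the scalar
\begin{equation}
    \theta_{X_1}/\theta_{X_2}=\theta_j^2/\theta_j^1.\label{ratio}
\end{equation}
By Frobenius reciprocity, the product of $U^\perp$ with an object of $\mcal W$ has no summand in $\mcal W$. The half-braiding with objects of $\mcal W$ is thus block diagonal, and it makes $U$ an object of $\mcal Z(\mcal W)$. A twist is the partial trace of the half-braiding of an object with itself. By naturality, the twist of $U$ is the $U$-block of the twist of $U\oplus U^\perp$, namely (\ref{ratio}). The MTC $\mcal Z(\mcal W)$ has dimension $(m^2e)^2$, which divides $w^4$. Using (F7), we arrive at the following.\newline

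\textbf{Lemma.}
\textit{If two braidings obey (\ref{agree}) with $\mcal K$ of integer index, their conformal dimensions agree modulo $\mbb Z[1/w]$ on all of $\mcal S$.}\newline

Two candidate IR braidings with the same $(\mcal S_t,\mcal S_r)$ obey (\ref{agree}) with $\mcal K=\mcal S_t\vee\mcal S_r$, by the hexagon axiom and naturality. This subcategory has integer index by (a), so the lemma gives the first claim of (b).

Next, suppose $\mcal S_t\subset\mcal S_\wi$. By (F1),
\[ [\mcal S:\mcal S_r]=n\,\frac{\dim\mcal S_t}{\dim(\mcal S_t\cap\mcal S_r)} \]
is rational, and hence an integer. We apply the lemma with $\mcal K=\mcal S_r$ to $c^\ir$ and the reverse of $c^\uv$. The latter has twists $1/\theta^\uv_j$, and we obtain the first line of (\ref{sumrule}). Reversing $c^\uv$ exchanges $\mcal S_t$ with $\mcal S_r$ and flips the sign of $h^\uv$. This gives the second line. We have shown (b).

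\subsection{Graded case}
Suppose $\mcal S_\ad\subset\mcal S_r$, and fix a simple object $j$. It has two half-braidings
\[ e_x:=c^\uv_{j,x},\qquad\hat e_x:=(c^\ir_{x,j})^{-1}, \]
which agree for $x\in\mcal S_r$. In particular, they agree on $x\otimes x^*$ for every simple $x\in\mcal S$. By the hexagon axiom, this means
\[ (e_x\hat e_x^{-1})\otimes id_{x^*}=id_x\otimes(e_{x^*}^{-1}\hat e_{x^*})\quad\text{on }x\otimes j\otimes x^*. \]
Take the partial trace over $x^*$. The left side becomes $d_xe_x\hat e_x^{-1}$. The right side becomes a scalar because $j$ is simple. Thus there are numbers $B(x,j)$ with
\begin{equation}
    c^\ir_{x,j}=B(x,j)\,(c^\uv_{j,x})^{-1}.\label{bichar}
\end{equation}
By the two hexagon axioms, $B$ is multiplicative under fusion in each argument. It is therefore a bicharacter of the universal grading group. The trace of (\ref{bichar}) at $x=j$ gives $\theta_j^\uv\theta_j^\ir=B(j,j)$, which is an $o_j$-th root of unity. The transmitted case follows by reversing $c^\uv$. We have shown (c), and the proof of Theorem 2 is complete.

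Note that (\ref{bichar}) also corrects the double braiding relation in this case:
\begin{equation}
    c^\ir_{j,i}c^\ir_{i,j}=B(i,j)B(j,i)\left(c^\uv_{j,i}c^\uv_{i,j}\right)^{-1}.
\end{equation}
The extra phase is trivial when the grading group is $\mbb Z_2$.

Often the fusion rules alone guarantee that (c) applies. If $\mcal S_t$ and $\mcal S_r$ both lie in $\mcal S_\wi$, then $\dim\mcal S$ is an integer by (a), and $\mcal S=\mcal S_\wi$. This proves the following.\newline

\textbf{Corollary.}
\textit{Suppose $\mcal S\neq\mcal S_\wi$, and every fusion subcategory of $\mcal S$ either lies in $\mcal S_\wi$ or contains $\mcal S_\ad$. Then, with one sign common to all $j$,
\[ h_j^\uv\pm h_j^\ir\in\frac1{o_j}\mbb Z. \]}

For example, the hypothesis holds for the fusion rules of $\wf{su}(2)_k$ with $k\neq1,2,4$, where $o_j\le2$.

\subsection{Examples}
The flows of section \ref{massless} show that neither the index nor the transmitted objects can be dropped from Theorem 2.

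First, take the $\mbb Z_3$ in (\ref{W3table}) as $\mcal S$, with $k\notin3\mbb Z$. Its nontrivial objects have $h^\ir\neq\pm h^\uv$ mod 1. They are neither transmitted nor reflected, so $n=w=3$ and (\ref{index}) is saturated.

Second, take the flow of section \ref{fib} with large odd $k$. The category $\mcal S$ is degenerate because $(J,J;0)$ is transparent. This line generates $\mcal S_\wi$, so $w=2$. The Fibonacci line has $h^\uv+h^\ir=\frac45$ mod 1, and the line $(\text{adj},0;0)$ has $h^\uv-h^\ir=\frac4{k+2}$ mod 1. Neither number lies in $\mbb Z[1/2]$. By (\ref{sumrule}), neither $\mcal S_t$ nor $\mcal S_r$ lies in $\mcal S_\wi$. A single simple flow thus transmits some non-invertible lines and reflects others.

\section{Discussion}
We disproved the half-integral condition and derived a constraint to take its place. Several questions remain.
\begin{itemize}
    \item Which objects are reflected:\\
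    Theorem 2 reduces the IR twists to a choice of the pair $(\mcal S_t,\mcal S_r)$ and a group-like ambiguity. It does not make the choice. In (\ref{master}), the factor with the larger level is the one whose twists are inverted. We have no general criterion in terms of UV data.
    \item WZW models:\\
    Whether $\wf{su}(5)_2+\phi_\text{adj}$ is massless is a dynamical question, and we have not answered it. RG interfaces for $\wf{su}(2)_k\to\wf{su}(2)_1$ were recently identified in \cite{FKOT26}. An extension to higher rank could give evidence.
    \item Earlier applications:\\
    Arguments which exclude a massless flow by assuming that the braiding is reversed should be revisited. Even for a single Fibonacci line, both $h^\ir=h^\uv$ and $h^\ir=-h^\uv$ mod 1 must be tested.
    \item Denominators:\\
    Part (b) restricts the primes in the denominators but does not give their optimal powers. Part (c) gives explicit denominators under a stronger hypothesis. It would be useful to have a sharp bound in general.
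\end{itemize}

\appendix
\section{Review of braided fusion categories}\label{review}
In this appendix, we state the results used in the proofs. Quantum dimensions are positive throughout, and sums run over simple objects. Let $\mcal K,\mcal L$ be fusion subcategories of a braided fusion category $\mcal C$. We write $\mcal K\vee\mcal L$ for the subcategory they generate. The centralizer $\mcal K'$ consists of the objects whose double braiding with all of $\mcal K$ is trivial. Objects of $\mcal C'$ are called transparent. We write $s_{XY}$ for the trace of the double braiding.
\begin{itemize}
    \item[(F1)] We have $\dim(\mcal K\vee\mcal L)\dim(\mcal K\cap\mcal L)=\dim\mcal K\dim\mcal L$ \cite[Lemma 3.38]{DGNO}.
    \item[(F2)] We have $\dim\mcal K\dim\mcal K'=\dim\mcal C\dim(\mcal K\cap\mcal C')$ \cite[Theorem 3.10]{DGNO}. If $\mcal C$ is modular, then $\mcal K''=\mcal K$ and $(\mcal K\vee\mcal L)'=\mcal K'\cap\mcal L'$. Moreover, $\sum_{V\in\mcal K}d_Vs_{YV}=0$ for simple $Y\notin\mcal K'$ \cite{M02}.
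    \item[(F3)] The index $[\mcal C:\mcal K]$ is an algebraic integer, and $\dim\mcal K\in\mbb Z$ if and only if $d_j^2\in\mbb Z$ for all simple $j\in\mcal K$ \cite[section 8]{ENO}. Hence a subcategory of integer dimension lies in $\mcal C_\wi$, and its dimension divides $\dim\mcal C_\wi$.\footnote{The objects with $d^2\in\mbb Z$ are closed under fusion. If $d_i^2,d_j^2\in\mbb Z$, a Galois automorphism $\sigma$ sends $d_id_j=\sum_xN_{ij}^xd_x$ to $\pm d_id_j$. Since $|\sigma(d_x)|\le d_x$, this forces $\sigma(d_x)=\pm d_x$ for every $x\subset i\otimes j$, and so $d_x^2\in\mbb Z$.}
    \item[(F4)] There is a universal grading of $\mcal C$ by a finite group. Its trivial component is $\mcal C_\ad$, and all components have the same dimension. A fusion subcategory containing $\mcal C_\ad$ is the sum of the components over a subgroup, so it has integer index. A function from simple objects to $\mbb C^\times$ which is multiplicative under fusion is a character of the grading group \cite{GN06}.
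    \item[(F5)] A symmetric fusion category $\mcal E$ has integer dimension. Its bosons form a subcategory $\text{Rep}(G)$ of index one or two \cite{D02}. If $\mcal E\subset\mcal C'$, condensing them (de-equivariantization) gives a braided fusion category $\overline{\mcal C}$ with a $G$ action. The map $\mcal K\mapsto\overline{\mcal K}$ is a lattice isomorphism from the subcategories containing $\text{Rep}(G)$ to the $G$-stable subcategories of $\overline{\mcal C}$. It obeys $\dim\overline{\mcal K}=\dim\mcal K/|G|$, and $\overline{\mcal E}$ is $\text{Vec}$ or $\text{sVec}$ \cite[section 4]{DGNO}.
    \item[(F6)] The Drinfeld center $\mcal Z(\mcal C)$ consists of pairs of an object $j$ and a half-braiding $j\otimes x\to x\otimes j$. It is an MTC of dimension $(\dim\mcal C)^2$. A braiding and its reverse embed $\mcal C$ in $\mcal Z(\mcal C)$ with twists $\theta_j$ and $1/\theta_j$, respectively. The two images are each other's centralizers \cite{M01,DGNO}.
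    \item[(F7)] In an MTC of integer dimension, the order of every twist divides a power of the dimension \cite{E02}.
\end{itemize}

\end{document}
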